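# An Euler characteristic refining the V-monoid, and the classification of Leavitt path algebras of hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preusser proved that the Leavitt path algebra of a hypergraph $H$ determines the commutative monoid presented by $H$. We prove that, for finite $H$, it also determines the number of generators minus the number of relations *at each element of that monoid*. This gives a new Morita invariant $\chi$, which has a graded version. The monoid, the class of the unit and $\chi$ classify all stably finite Leavitt path algebras of finite hypergraphs. They also classify all finite free products of Leavitt algebras and all complex group algebras of finitely generated virtually free groups.

## 1. Introduction

Fix a field $K$. Isomorphisms and Morita equivalences are $K$-linear, and modules are right modules. Hypergraphs are finite unless stated otherwise.

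A hypergraph $H$ has vertices $H^0$ and hyperedges $H^1$. Each hyperedge $h$ has two nonempty finite lists of vertices, $s(h)$ and $r(h)$.

In an algebra $L$ containing the vertices as orthogonal idempotents, a matrix has *type* $(a,b)$, for lists of vertices $a,b$, if its $(i,j)$ entry lies in $a_iLb_j$. Put $1_a=\operatorname{diag}(a_i)$. A matrix $X$ of type $(a,b)$ is *invertible* if $XY=1_a$ and $YX=1_b$ for some $Y$ of type $(b,a)$.

The Leavitt path algebra $L=L(H)$ is universally generated by the orthogonal idempotents $v\in H^0$ and, for each $h$, the entries of an invertible matrix $T_h$ of type $(s(h),r(h))$ and of its inverse. These algebras include those of finite separated graphs and finite vertex-weighted graphs. One vertex with one hyperedge $mv\to nv$ gives the Leavitt algebra $L(m,n)$. We allow $m=n$.

### Known results

Let $V(L)$ be the monoid of isomorphism classes of finitely generated projective modules. Let $M(H)$ be the commutative monoid with generators $H^0$ and relations $\sum s(h)=\sum r(h)$.

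**Theorem (Preusser [P1, §§9–10], using Bergman [B2]).** *For any hypergraph, $v\mapsto[vL]$ induces an isomorphism $M(H)\cong V(L(H))$. For a grading given by an admissible weight map, $V^{\rm gr}(L(H))\cong M(\overline H)$, where $\overline H$ is the covering hypergraph.*

Hazrat, Li and Preusser [HLP] extended this computation to graded Bergman algebras, and asked how the algebras obtained from different presentations compare. Preusser [P2] gave moves that preserve the isomorphism class or the Morita class; these give sufficient conditions. Damalerio, Hazrat and Nam [DHN] proved that graded $K_0$ is full for vertex-weighted graphs and classifies the individual Leavitt algebras. To my knowledge, no necessary and sufficient criterion was known for any of the classes treated below.

### New results

Identify $M(H)$ with $V(L)$. Write $[a]$ for the class of a list, and put $[h]=[s(h)]=[r(h)]$. Nonempty lists have nonzero class.

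Call an invertible matrix *negligible* if it has one of the following forms:

- a monomial matrix whose nonzero entries are scalar multiples of vertices;
- an elementary matrix, meaning $1_a$ plus one off-diagonal entry;
- $Y\oplus 1_c$, with $Y$ invertible and $c$ nonempty.

For $0\ne m\in V(L)$, let $\Pi_m$ be the group with one generator $\{X\}$ for every invertible matrix $X$ of a type $(a,b)$ with $[a]=m$. Its relations are $\{XY\}=\{X\}\{Y\}$, and $\{X\}=1$ for negligible $X$. This group depends only on the algebra $L$ and its vertex idempotents.

**Theorem A.** *For every hypergraph, finite or not, $\Pi_m$ is the free group on the elements $\{T_h\}$ with $[h]=m$.*

Let $\mathbb Z[V(L)]$ have basis $t^m$, $m\in V(L)$, and define
$$\chi(H)=\sum_{v\in H^0}t^{[v]}-\sum_{h\in H^1}t^{[h]}\ \in\ \mathbb Z[V(L)].$$

**Theorem B.** *Every Morita equivalence between $L(H)$ and $L(H')$ carries $\chi(H)$ to $\chi(H')$. For admissible $\Gamma$-gradings, the analogous element of $\mathbb Z[V^{\rm gr}(L)/\Gamma]$ is preserved by graded isomorphisms.*

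A *loop* is a hyperedge $a\to a$. Let $H[m_1,\dots,m_k]$ be $H$ with added loops of nonzero classes $m_1,\dots,m_k$. Adding loops does not change the monoid.

**Theorem C.** *Let $L=L(H)$ and $L'=L(H')$, and let $\varphi:V(L)\to V(L')$ be a monoid isomorphism.*

1. *Suppose that $L$ is stably finite, or that $H$ and $H'$ each have one vertex. Then $\varphi$ is induced by a Morita equivalence if and only if $\varphi\chi(H)=\chi(H')$. It is induced by an isomorphism if and only if, in addition, $\varphi[L]=[L']$.*
2. *In general, $\varphi\chi(H)=\chi(H')$ if and only if, for some $m_1,\dots,m_k$, the map $\varphi$ is induced by a Morita equivalence between $L(H[m_1,\dots,m_k])$ and $L(H'[\varphi m_1,\dots,\varphi m_k])$.*

**Corollary D.**

1. *Every finite free product over $K$ of Leavitt algebras is isomorphic to exactly one algebra*
$$L(m,m+d)*L(a_1,a_1)*\dots*L(a_k,a_k),\qquad m,d\ge1,\quad 1\le a_1\le\dots\le a_k<m+d,$$
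*where the first factor, together with the upper bound on the $a_i$, may be absent.*
2. *Isomorphism and Morita equivalence are decidable for stably finite algebras $L(H)$, given the hypergraphs.*
3. *If $K$ is algebraically closed of characteristic zero, then $(V,[1],\chi)$ is a complete isomorphism invariant for group algebras of finitely generated virtually free groups. Their isomorphism problem is decidable, given graphs of finite groups.*

For example, $L(2,6)*L(4,6)\cong L(2,4)*L(2,2)$. This algebra is not Morita equivalent to $L(2,4)*L(3,3)$, although the pointed monoids agree, as do the numbers of vertices and of hyperedges.

Some hypothesis is needed in Theorem C(1); see §7. For an ordinary graph, $\chi$ records only the sinks, so no progress is claimed on the classification conjectures for ordinary graphs.

**Sources of ideas.** The quiver in §2 follows Schofield's approach to universal localisation [S]. Proposition 3.1 adapts Bergman's reduction by transvections [B1], and I do not claim its generation statement as new; for ordinary graphs see also [P3]. The key new step is Proposition 4.1. Counting relations by class was suggested by the deformation theory of graphs of groups [F], and by work of Ascari, Casals-Ruiz and Kazachkov on generalised Baumslag–Solitar groups. The spanning-tree argument in §6 is modelled on minimal presentations of commutative monoids [RG].

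## 2. Lattices

A hyperedge $h$ has two *sides*, $h^-$ and $h^+$. They are the disjoint sets of positions in $s(h)$ and $r(h)$. Let $v(p)$ be the vertex at position $p$.

Form a quiver with vertex set $H^0\sqcup H^1$ and an arrow $p:v(p)\to h$ for each position $p$ of $h$. Elements of a representation $N$ will always lie in a single space $N_z$, and $z$ is called their *type*. For a side $\sigma$ of $h$, put
$$N^\sigma=\bigoplus_{p\in\sigma}N_{v(p)},\qquad \mu_\sigma:N^\sigma\to N_h,\quad (y_p)\mapsto\sum_p y_pp,\qquad N_\sigma=\operatorname{im}\mu_\sigma .$$

Call $N$ *torsion-free* if all $\mu_\sigma$ are injective, and *complete* if all are bijective. The elements of the spaces $N_{h^-}\cap N_{h^+}$ are *interior*. Homomorphisms send interior elements to interior elements.

Complete representations are equivalent to $L$-modules $P$: take $P_v=Pv$, and let $\mu_{h^+}^{-1}\mu_{h^-}$ be right multiplication by $T_h$. We identify the two notions. Submodules are the complete subrepresentations, and $\langle S\rangle$ denotes the submodule generated by $S$. For $x\in P_h$, the entries of $\mu_\sigma^{-1}(x)$ are its *$\sigma$-components*.

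A free representation $F$ is torsion-free and satisfies
$$F_h=F_{h^-}\oplus F_{h^+}\oplus\operatorname{span}\{\text{generators of type }h\}.$$
In particular, its interior is zero.

Let $F(\sigma)$ be free on generators $e_p$ of type $v(p)$, for $p\in\sigma$. Put $\rho=\sum_p e_pp$ and $S(\sigma)=F(\sigma)/K\rho$. The decomposition above gives:

**(2.1)** *The interior of $S(\sigma)$ is zero. On $S(\sigma)$, the map $\mu_\tau$ is injective for $\tau\ne\sigma$, and $\ker\mu_\sigma$ is spanned by $(e_p)_p$.*

Let $N$ be finite-dimensional and torsion-free, let $\sigma$ be a side of $h$, and let $x\in N_h\setminus N_\sigma$. The *expansion* of $N$ at $(x,\sigma)$ is
$$N'=(N\oplus F(\sigma))/K(\rho-x).$$
It contains $N$, with quotient $S(\sigma)$. Every homomorphism from $N$ to a complete representation extends uniquely to $N'$.

The expansion is torsion-free. Indeed, by (2.1), a nonzero element of some $\ker\mu_\tau$ would have $\tau=\sigma$ and the form $n+c(e_p)_p$, with $n\in N^\sigma$ and $c\ne0$. This would force $x\in N_\sigma$.

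Finitely many expansions put all of every $N_h$ into the images of both $\mu_{h^\pm}$. Repeating this gives a finite or infinite chain of expansions $N=N_0\subset N_1\subset\cdots$ with complete union $\widehat N$. We call the chain an *exhaustion*. Every homomorphism from $N$ to a complete representation extends uniquely to $\widehat N$.

A *lattice* in a module $P$ is a finite-dimensional subrepresentation $N$ for which $\widehat N\to P$ is an isomorphism. An exhaustion can begin with any expansion. Hence every expansion of a lattice is again a lattice in $P$, obtained by adjoining the $\sigma$-components of $x$.

**Lemma 2.2.** *Let $P$ be a module.*

(a) *If $N\subseteq N'$ are lattices, then $N'$ is obtained from $N$ by finitely many expansions.*

(b) *If two lattices $N',N''$ contain a common lattice, then $N'\cap N''$ is a lattice.*

(c) *Suppose $x\in P_h$ is not an interior element of the lattice $N$; we allow $x\notin N$. Then some lattice contains $N$ and $x$ and does not have $x$ in its interior.*

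*Proof.* (a) By induction on $\dim N'/N$, we may assume that no expansion of $N$ lies in $N'$. Then $N'/N$ is torsion-free, so it embeds in a complete representation $X$. The map $N'\to X$ extends to $P$. The extension vanishes on the lattice $N$, so it is zero. Thus $N'=N$.

(b) Choose a maximal lattice $N\subseteq N'\cap N''$, and expansions $N=N_0\subset\dots\subset N_k=N'$. We show inductively that $N_i+N''$ is a lattice and $N_i\cap N''=N$.

Let $N_{i+1}$ be the expansion at $(x,\sigma)$. Suppose $x=x_1+x_2$ with $x_1\in(N_i)_\sigma$ and $x_2\in N''_\sigma$. Then $x_2\in N_i\cap N''=N$, and its $\sigma$-components lie in both $N'$ and $N''$. Maximality gives $x_2\in N_\sigma$. So $x\in(N_i)_\sigma$, a contradiction.

Hence $N_{i+1}+N''$ is the expansion of $N_i+N''$ at $(x,\sigma)$. Both $N_i$ and $N_i+N''$ grow in dimension by $\dim S(\sigma)$, so the intersection with $N''$ is unchanged.

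(c) Take the first term $N_i$ of an exhaustion of $N$ that contains $x$. If $i=0$ we are done. Otherwise $x$ has nonzero image in $N_i/N_{i-1}$, whose interior is zero by (2.1). ∎

## 3. Changing bases

A *basis* of a module $P$ is a finite family $U$ in $P$ such that every type-preserving map from $U$ to a module extends uniquely to a homomorphism on $P$. Equivalently, $U$ freely generates a subrepresentation $F(U)$ that is a lattice. In that case $P=\bigoplus_{u\in U}\langle u\rangle$, with nonzero summands. A basis whose types form a list of vertices $a$ is the same as an isomorphism $\bigoplus_i a_iL\to P$.

The following reversible moves take bases to bases.

- **(B1)** Reorder $U$, or multiply an element by a nonzero scalar.
- **(B2)** *Transvect:* replace $u$ by $u+w$, where $w\in\langle U\setminus u\rangle$ has the same type as $u$.
- **(B3)** *Split* an element of type $h$ into its $\sigma$-components, for a side $\sigma$ of $h$. The inverse move is a *merge*.

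**Proposition 3.1.** *Any two bases of $P$ are connected by these moves.*

*Proof.* Fix a basis $U_0$ and an exhaustion $F(U_0)=N_0\subset N_1\subset\cdots$. The *level* of an element is the least $i$ for which it lies in $N_i$. Give an element of level $i$ weight $2i$ if its type is a vertex, and weight $2i+1$ otherwise.

Compare finite multisets of weights by their multiplicities at the largest weight where they differ. This is a well-ordering. In a given class of bases connected by moves, choose $U$ with minimal multiset of weights. We must connect $U$ to $U_0$.

For $u\in U$ of level $i$, minimality gives two facts.

- **(M1)** If $i\geq1$, then $u\notin N_{i-1}+\langle U\setminus u\rangle$. Otherwise a transvection lowers its level.
- **(M2)** If $u$ has type $h$ and $\tau$ is a side of $h$, then $u\notin (N_i)_\tau+\langle U\setminus u\rangle$. Otherwise a transvection and a split replace $u$ by elements of weight at most $2i$.

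Let $P_i$ be the submodule generated by the elements of $U$ of level at most $i$. We construct subrepresentations $G_i\subseteq N_i\cap P_i$, containing those elements, such that
$$N_i/G_i\text{ is torsion-free},\qquad G_i\cap N_{i-1}=G_{i-1}\quad(i\ge1).$$
At stage $i$, let $B$ be the free subrepresentation generated by the elements of $U$ of level $i$. Let $B'\subseteq B$ be generated by those of vertex type. Write $\bar\tau$ for the side opposite to $\tau$.

*Stage $0$.* Put $G_0=B$. Suppose $n\in N_0^\tau$ and $\mu_\tau(n)\in B$. By (M2), $\mu_\tau(n)\in B'$. So $\mu_\tau(n)=\mu_\tau(b_1)+\mu_{\bar\tau}(b_2)$ with $b_1\in B^\tau$ and $b_2\in B^{\bar\tau}$. Then $\mu_\tau(n-b_1)$ is interior in the free representation $N_0$, and hence zero. Thus $n=b_1$, and $N_0/G_0$ is torsion-free.

*Stage $i\ge1$.* Let $N_i$ be the expansion of $N_{i-1}$ at $(x,\sigma)$, and let $\pi:N_i\to S(\sigma)$ be the quotient map.

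*Case 1: $x\in G_{i-1}+(N_{i-1})_\sigma$.* Changing $x$ by an element of $(N_{i-1})_\sigma$ does not change $N_i$, so assume $x\in G_{i-1}$. The $\sigma$-components of $x$ generate a subrepresentation $Y\subseteq P_{i-1}$ with
$$N_i=N_{i-1}+Y,\qquad Y\cap N_{i-1}=Kx.$$
By (M1), no element of $U$ has level $i$. Put $G_i=G_{i-1}+Y$. Then $G_i\cap N_{i-1}=G_{i-1}$ and $N_i/G_i\cong N_{i-1}/G_{i-1}$.

*Case 2: $x\notin G_{i-1}+(N_{i-1})_\sigma$.* Put $G_i=G_{i-1}+B$. We first show that $\pi$ is injective on $B$.

By (M1), it is injective on $B_v$ for each vertex $v$. Suppose $\pi(B_v)=S(\sigma)_v$ for all $v$. After linear changes of basis in the spaces $B_v$, which preserve weights, $U$ contains elements $u_p$ of level $i$ with $\pi(u_p)=e_p$. Merging them gives an element of $N_{i-1}$, of weight at most $2i-1$. This contradicts minimality. So $\pi(B')$ omits some $e_p$.

Since $F(\sigma)_v=S(\sigma)_v$, the map $\pi|_{B'}$ lifts to $B'\to F(\sigma)$. Both representations are free on generators of vertex type, and the lift is injective at vertices, so it is injective. Its image cannot contain $\rho$, since it would then contain every $e_p$. Thus $\pi$ is injective on $B'$.

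By (M1), an element of $B\cap N_{i-1}$ involves no generator of hyperedge type. It therefore lies in $B'$ and is zero. Hence $B\cap N_{i-1}=0$, and $G_i\cap N_{i-1}=G_{i-1}$.

To prove torsion-freeness, let $n\in N_i^\tau$ satisfy $\mu_\tau(n)=g+b$, with $g\in G_{i-1}$ and $b\in B$. By (M2), $b\in B'$. Write $b=\mu_\tau(b_1)+\mu_{\bar\tau}(b_2)$ as before. The element
$$\pi\mu_\tau(n-b_1)=\pi\mu_{\bar\tau}(b_2)$$
is interior in $S(\sigma)$, so it is zero. Injectivity of $\pi$ on $B$ gives $\mu_{\bar\tau}(b_2)=0$. Thus $\mu_\tau(n-b_1)=g$.

If $\pi(n-b_1)\ne0$, then (2.1) gives $\tau=\sigma$ and $g\in cx+(N_{i-1})_\sigma$ with $c\neq0$. This is excluded in Case 2. So $n-b_1\in N_{i-1}^\tau$, and by induction $n-b_1\in G_{i-1}^\tau$. Hence $n\in G_i^\tau$. This completes the construction.

*Conclusion.* The union $G=\bigcup G_i$ is closed under taking components, because each $N_i/G_i$ is torsion-free. So $G$ is a submodule containing $U$, and $G=P$. It follows that $G_0=G\cap N_0=N_0$.

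The elements of $U$ of level $0$ therefore generate $P$, so they are all of $U$. Thus $U$ and $U_0$ freely generate the same representation $N_0$. Their elements of vertex type $v$ are linear bases of $(N_0)_v$. Their elements of type $h$ are linear bases of $(N_0)_h$ modulo $(N_0)_{h^-}+(N_0)_{h^+}$. Hence (B1) and (B2) connect them. ∎

## 4. Proof of Theorem A

Let $\mathcal B(P)$ be the simple graph whose vertices are the bases of $P$ up to (B1), with edges given by (B2) and (B3). If a basis $\{x\}$ consists of a single element of type $h$, its only neighbours are its splits $x^-$ and $x^+$ along $h^-$ and $h^+$.

**Proposition 4.1.** *Every path in $\mathcal B(P)$ from $x^-$ to $x^+$ passes through $\{x\}$.*

*Proof.* The subrepresentation $Kx$ is a lattice. Call a lattice $N$ *one-sided* if $N\ne Kx$ and $x$ is not an interior element of $N$. We assign a sign to every one-sided lattice.

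By Lemma 2.2(c), choose a lattice $N'\supseteq N+Kx$ in which $x$ is not interior. Then $N'\ne Kx$, so by Lemma 2.2(a) it contains an expansion of $Kx$. Hence $x\in N'_{h^\varepsilon}$ for some sign $\varepsilon$. The sign is unique because $x$ is not interior.

If $N''$ is a second choice, then $N'\cap N''$ is a third choice by Lemma 2.2(b). Its sign is shared by $N'$ and $N''$. So $\varepsilon$ depends only on $N$. Nested one-sided lattices have the same sign, since a choice for the larger is a choice for the smaller.

For a vertex $U\ne\{x\}$ of $\mathcal B(P)$, the lattice $F(U)$ is one-sided, since its interior is zero. Give $U$ the sign of $F(U)$. Then $x^\pm$ has sign $\pm$. It remains to show that adjacent vertices $U,U'$, both different from $\{x\}$, have the same sign.

If $U'$ is a split of $U$, then $F(U)\subseteq F(U')$, and the signs agree.

Suppose instead that $U'$ arises by a transvection $u\mapsto u+w$. Put $P'=\langle U\setminus u\rangle$, and choose a lattice $D$ of $P'$ containing $U\setminus u$ and $w$. Then $F(u)\oplus D$ is a lattice of $P$ containing both $F(U)$ and $F(U')$. Its interior lies in the proper submodule $P'$. Since $x$ generates $P$, it is not in $P'$. So this lattice is one-sided, and the signs again agree. ∎

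Consequently the edge from $\{x\}$ to $x^+$ is a bridge. Label it $h$ in this direction and $h^{-1}$ in the other. Do this for all bases consisting of one element of hyperedge type, and label every other edge $1$.

The graph is connected by Proposition 3.1. Contracting the edges labelled $1$ leaves a tree. The product of labels along a path from $U$ to $U'$ is therefore a well-defined element $\delta(U,U')$ of the free group on $H^1$. It is multiplicative along paths and invariant under module isomorphisms.

For an invertible matrix $X$ of type $(a,b)$, put
$$\delta(X)=\delta(U,UX),$$
where $U$ is any basis of type $a$, written as a row. This is independent of the choice, and $\delta(XY)=\delta(X)\delta(Y)$.

The path $x^-,\{x\},x^+$ shows that $\delta(T_h)=h$. Scalar monomial matrices and elementary matrices have $\delta=1$.

For $Y\oplus1_c$, write the basis as $(U_1,U_2)$. Connect $U_1$ to $U_1Y$ inside $\langle U_1\rangle$ by Proposition 3.1, keeping $U_2$ fixed. Every basis on this path has at least two elements, so $\delta(Y\oplus1_c)=1$.

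Thus $\delta$ defines a homomorphism on $\Pi_m$ that sends the $\{T_h\}$ to distinct free generators. It remains to show that these elements generate $\Pi_m$.

For a basis $U$, let $U^\flat$ be obtained by splitting each element of a hyperedge type $h$ along $h^-$. Up to reordering, the moves change $U^\flat$ as follows:

- (B1) multiplies it by a scalar monomial matrix.
- (B2) multiplies it by a product of elementary matrices.
- A split along $h^-$ leaves it unchanged.
- A split along $h^+$ multiplies it by $T_h\oplus1_c$, with $c$ possibly empty.

Apply this to a path from $U$ to $UX$. It expresses $X$ as a product of negligible matrices and matrices $T_h^{\pm1}$. All the intermediate types have class $m$, since they are types of bases of the same module. This proves Theorem A for finite $H$.

For infinite $H$, the algebra is the direct limit of the algebras of its finite subhypergraphs [P1, §4]. Every invertible matrix, and every relation between such matrices, arises at a finite stage. The maps $\delta$ are compatible with inclusions because they agree on the generators just found. Both generation and freeness therefore pass to the limit. ∎

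## 5. Proof of Theorem B

We use the following moves on hypergraphs; compare [P2].

- **(H1)** Reverse a hyperedge, or reorder its lists.
- **(H2)** *Slide:* replace one list of $h$ by a list with the same class in $M(H\setminus h)$.
- **(H3)** Add a new vertex $w$ and a hyperedge $w\to a$, where $a$ is a nonempty list of old vertices; or undo this.

Each move induces a Morita equivalence that matches the modules $vL$ for the vertices retained. This is clear for (H1).

For (H2), suppose $s(h)$ is replaced by $a$. There is an invertible matrix $Y$ of type $(a,s(h))$ over $L(H\setminus h)$. Replacing the generator $T_h$ by $YT_h$ gives an isomorphism.

For (H3), a module for the larger hypergraph is a module $X$ for the smaller one, together with a space $X_w$ and an isomorphism $X_w\to\bigoplus_i X_{a_i}$. Forgetting these extra data is an equivalence that preserves the functors $X\mapsto X_v$.

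Each move also preserves $\chi$. In (H3), the new vertex and the new hyperedge have the same class.

Given an isomorphism $\varphi:M(H)\to M(H')$, use (H3) to add to $H$ a vertex of class $\varphi^{-1}[v']$ for each $v'\in H'^0$, and symmetrically for $H'$. We may therefore arrange that
$$H^0=H'^0\quad\text{and}\quad\varphi[v]=[v]\text{ for all }v. \tag{5.1}$$

Now suppose that $\varphi$ is induced by a Morita equivalence $\Phi$. Choose isomorphisms $\Phi(vL)\cong vL'$. They give an algebra isomorphism
$$L=\operatorname{End}\Big(\bigoplus_v vL\Big)\longrightarrow\operatorname{End}\Big(\bigoplus_v vL'\Big)=L'$$
that fixes every vertex. Hence $\Pi_m(L)\cong\Pi_{\varphi m}(L')$ for every $m\neq 0$. By Theorem A, $H$ has as many hyperedges of class $m$ as $H'$ has of class $\varphi m$. Thus $\varphi\chi(H)=\chi(H')$.

**The graded statement.** An admissible grading by a group $\Gamma$ gives the vertices trivial degree and gives $(T_h)_{ij}$ degree $\alpha_i\beta_j$, for elements $\alpha_i,\beta_j\in\Gamma$ depending on $h$. The covering hypergraph $\overline H$ has vertices $H^0\times\Gamma$ and hyperedges $H^1\times\Gamma$. Preusser [P1, §10] gives an isomorphism from $L(\overline H)$ to the smash product $L\#\Gamma$, sending $(v,\gamma)$ to $vp_\gamma$. His formulas commute with right translation by $\Gamma$.

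Define $\chi^{\rm gr}(H)$ like $\chi(H)$, replacing $[v]$ and $[h]$ by the $\Gamma$-orbits of the classes of their lifts in $M(\overline H)=V^{\rm gr}(L)$.

Suppose $L\cong L'$ as graded algebras. By Preusser's theorem, every finitely generated graded projective is a sum of shifts of the modules $vL$. We can therefore make the enlargement (5.1) with the new hyperedges graded by these shifts. Any degrees on a one-row matrix are admissible, and $\chi^{\rm gr}$ is unchanged. Taking graded endomorphism rings gives a graded isomorphism that fixes the vertices.

This induces a $\Gamma$-equivariant isomorphism $L(\overline H)\cong L(\overline{H'})$ fixing the vertices. For a nonzero orbit $\mathcal O$, Theorem A shows that $\bigoplus_{m\in\mathcal O}\Pi_m^{\rm ab}$ is a free $\mathbb Z\Gamma$-module. Its rank is the number of hyperedges of $H$ whose lifts have class in $\mathcal O$. These numbers therefore agree for $H$ and $H'$. ∎

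## 6. Proof of Theorem C

Necessity of the condition on $\chi$ follows from Theorem B and the identity
$$\chi(H[m_1,\dots,m_k])=\chi(H)-\sum_i t^{m_i}.$$
If a Morita equivalence induces $\varphi$ and $\varphi[L]=[L']$, then taking endomorphism rings gives an isomorphism inducing $\varphi$. So we assume $\varphi\chi(H)=\chi(H')$ and construct the Morita equivalences.

### Part (2)

Arrange (5.1). Then $H$ and $H'$ define the same congruence on $\mathbb N^{H^0}$, and they have the same multiset $m_1,\dots,m_k$ of hyperedge classes.

Consider the hypergraph with hyperedges $H^1\sqcup H'^1$. Each hyperedge of $H'$ slides to a loop using those of $H$, which gives $H[m_1,\dots,m_k]$. Symmetrically, the same hypergraph slides to $H'[m_1,\dots,m_k]$. This proves (2).

### A reduction for part (1)

A module over $L(H_0[m_1,\dots,m_k])$ is an $L(H_0)$-module $X$ with a linear automorphism of each space $\operatorname{Hom}(Q_i,X)$, where $[Q_i]=m_i$. Hence a Morita equivalence inducing $\varphi$ extends when loops of corresponding classes are added on both sides.

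It therefore suffices to prove the following.

**(6.1)** *Moves take $H$ and $H'$ to hypergraphs $H_0$ and $H_0'$ with added loops, such that $\varphi$ is induced by a Morita equivalence between $L(H_0)$ and $L(H_0')$.*

Indeed, Theorem B then gives $\varphi\chi(H_0)=\chi(H_0')$. Subtracting shows that the classes of the added loops correspond under $\varphi$.

### The stably finite case

In both monoids, $m+n=m$ implies $n=0$. Also, $n+n'=0$ implies $n=n'=0$. So the relation $m\le m+n$ is a partial order.

Suppose a hyperedge joins a single vertex $w$ to a different list $a$. Then $w$ does not occur in $a$, by stable finiteness. Slide $w$ out of all the other hyperedges, and delete it by (H3). Repeat this in both hypergraphs until every hyperedge with a one-element side is a loop.

Each class $[v]$ now has $v$ as its only representative. The vertices are thus exactly the atoms of the monoid, meaning the nonzero elements that are not sums of two nonzero elements. So $\varphi$ identifies $H^0$ with $H'^0$, and the two hypergraphs define the same congruence on $\mathbb N^{H^0}$.

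List the distinct classes $m_1,\dots,m_l$ of hyperedges of $H$ or $H'$, with smaller classes first. Suppose inductively that the non-loop hyperedges of classes $m_1,\dots,m_{j-1}$ agree in $H$ and $H'$. Let $\sim$ be the congruence they generate. Let $Z$ be the set of $\sim$-classes of elements $a\in\mathbb N^{H^0}$ with $[a]=m_j$.

Any two such elements are joined by steps $s(h)+c\leftrightarrow r(h)+c$ with $h\in H^1$. If $c\ne0$, then $[h]<m_j$, so the step stays in one $\sim$-class. If $c=0$, then $[h]=m_j$. Hence the hyperedges of $H$ of class $m_j$ form a connected multigraph on $Z$. In particular, $Z$ is finite.

Choose representatives $a_0,\dots,a_q$ for $Z$. Using hyperedges of earlier classes, slide the ends of every edge of this multigraph to these representatives. Sliding one edge along another is also a move (H2). Such slides turn a spanning tree into the star $a_0\to a_i$, $1\le i\le q$, and turn all remaining edges into loops.

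Do the same in $H'$, with the same representatives. This completes the induction and proves (6.1), with $H_0=H_0'$.

### The one-vertex case

Write hyperedges as pairs of integers $(a,b)$ with $1\le a\le b$. If all are loops, the monoid is $\mathbb N$. Then all hyperedges of $H'$ are loops as well, and (6.1) holds with $L(H_0)=L(H_0')=K$.

Otherwise, let $m$ be the least entry of a non-loop. It is the least integer congruent to a different integer, so it is unchanged by (H1) and (H2). Among hypergraphs reachable by these moves, choose one containing $(m,m+d)$ with $d>0$ minimal. Use this hyperedge to slide every other one to a pair $(a,b)$ with $a\le b<m+d$.

If $a<b$, then $a\ge m$. We could then slide $m+d$ to $m+d-(b-a)>m$, contradicting minimality. So all the other hyperedges are loops, and $L(H_0)=L(m,m+d)$.

The monoid $\langle v\mid mv=(m+d)v\rangle$ determines $m$ and $d$. Thus $H_0'=H_0$, and $\varphi$ is an automorphism of this monoid.

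If $m\ge2$, then $v$ is the only atom and $\varphi$ is the identity. If $m=1$, then $\varphi$ is multiplication by some $k$ prime to $d$. Abrams, Ánh and Pardo [AAP] proved that $M_k(L(1,d+1))\cong L(1,d+1)$ whenever $\gcd(k,d)=1$. This gives a Morita self-equivalence inducing $\varphi$, and proves (6.1). ∎

## 7. Consequences and limits

*Proof of Corollary D.* (1) Finite free products of Leavitt algebras are exactly the algebras of one-vertex hypergraphs. The normal form was obtained in §6. For uniqueness, the pointed monoid determines whether the first factor is present, and if so determines $m$ and $d$. The permitted integers $a_i$ represent distinct elements of the monoid, so $\chi$ determines their multiplicities.

(2) Eliminate vertices as in §6 until they are the atoms, keeping track of $[L]$. Every monoid isomorphism then comes from one of finitely many bijections of vertices. For each bijection, one checks whether it and its inverse respect the relations, and whether it preserves $\chi$ and $[L]$. These checks use only the word problem for finitely presented commutative monoids, which is decidable [MM].

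(3) A finitely generated virtually free group $G$ is the fundamental group of a finite connected graph of finite groups [KPS]. Its modules are equivalent to families of $KG_y$-modules $X_y$, one for each vertex $y$, with a $G_e$-isomorphism $X_y\to X_z$ for each edge $e:y\to z$. Compare [LB, Ko].

Define a hypergraph $H$ with a vertex $(y,\lambda)$ for each irreducible representation $\lambda$ of $G_y$, and a hyperedge $(e,\psi)$ for each irreducible representation $\psi$ of $G_e$. The source of $(e,\psi)$ contains $(y,\lambda)$ with multiplicity $\dim\operatorname{Hom}_{G_e}(\psi,\lambda)$. Its range is defined in the same way using $z$. Both lists are nonempty by Frobenius reciprocity.

By Maschke's theorem and Schur's lemma, passing to multiplicity spaces is an equivalence from $KG$-modules to $L(H)$-modules. It takes $[KG]$ to $\sum_\lambda(\dim\lambda)[(y,\lambda)]$, for any fixed $y$. By Theorem B, $\chi(H)$ is an invariant of $KG$.

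The assignment $(y,\lambda)\mapsto\dim\lambda/|G_y|$ gives both lists of $(e,\psi)$ the value $\dim\psi/|G_e|$. It defines a homomorphism $M(H)\to\mathbb Q_{\ge0}$ that is positive on nonzero elements. Hence $L(H)$ is stably finite. Now apply Theorem C and the algorithm in (2), with $[KG]$ as the distinguished class. The hypergraph is computable from character tables. ∎

**The hypotheses of Theorem C(1) cannot simply be dropped.** For $k=1,2$, let $H_k$ have vertices $u,v,w$ and hyperedges
$$w\to6w,\qquad u\to u+w,\qquad v\to v+kw.$$
The pointed monoids agree, because $v=v+2w$ implies $v=v+6w=v+w$. Both hypergraphs have $\chi=0$.

In either algebra, the commutator ideal $I$ is generated by $w$, and the quotient is $K[z_1^{\pm1}]\times K[z_2^{\pm1}]$. The ideal $I$ is Morita equivalent to $L(1,6)$, so $K_0(I)=\mathbb Z/5$. The index map kills scalars and sends the units $(z_1,1)$ and $(1,z_2)$ to $\pm1$ and $\pm k$.

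An isomorphism would permute these two units up to scalars and inversion. Their indices agree up to sign for $k=1$, but not for $k=2$. Hence $L(H_1)\not\cong L(H_2)$.
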